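\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\st}{st}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Sharp Zarankiewicz exponents for semi-algebraic sets on parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zarankiewicz's problem for semi-algebraic graphs asks how many incidences there can be between points and semi-algebraic sets if no $u$ sets share $u$ points. We determine the exact exponents, in all dimensions and for all sizes, in the Cartesian form of this problem: $m$ points lie on $k$ parallel lines in $\R^{e+1}$, and each set contains one of the points on every line. If the sets depend on $b>e$ parameters, their number is
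$$O\Big(m^{\eps}\prod_{i=1}^{b}\max\big\{1,\ m/k^{1+w_i/e}\big\}\Big),$$
where $w_1\le w_2\le\cdots$ are the degrees of the monomials in $e$ variables. This is sharp up to the factor $m^\eps$ when $u$ is a large constant. The theorem of Fox, Pach, Sheffer, Suk and Zahl gives the same expression with every positive $w_i$ replaced by $1$. Nothing is assumed about the positions of the lines or the spacing of the points. The main tool is a version of Taylor's theorem in which distances are replaced by counts. We give applications to polynomials with values in prescribed lists and to sums of dilates.
\end{abstract}
\maketitle

\section{Introduction}

How many edges can a bipartite graph have if it contains no $K_{u,u}$? This is Zarankiewicz's problem, and for geometric graphs its answer is an incidence theorem. A graph $G=(P,Q,\E)$ with $P\subset\R^{d_1}$ and $Q\subset\R^{d_2}$ is \emph{semi-algebraic with description complexity $t$} if the adjacency of $p\in P$ and $y\in Q$ depends only on the signs of $t$ polynomials $F_1(p,y),\dots,F_t(p,y)$ of degree at most $t$. We think of $y$ as the list of parameters of a set in $\R^{d_1}$, and we write $m=|P|$ and $n=|Q|$.

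\begin{thm}[Fox, Pach, Sheffer, Suk and Zahl \cite{Fox}]\label{fox}
If such a graph has no $K_{u,u}$, then for every $\eps>0$,
$$|\E|=O\Big(m^{\frac{d_1d_2-d_2}{d_1d_2-1}+\eps}n^{\frac{d_1d_2-d_1}{d_1d_2-1}}+m+n\Big).$$
\end{thm}

Do \cite{Do} extended this theorem to hypergraphs and singled out the tightness of these bounds as the main open question. Tidor and Yu \cite{TY} removed the $\eps$. For $d_1=2<d_2$, better bounds come from cutting curves into pseudo-segments \cite{SZ,AES,Cut}. In the other direction, Afshani and Cheng \cite{AC1,AC2} used polynomial slabs to prove lower bounds for range reporting, and matched their planar bounds for uniformly random points. We know of no published matching bounds for arbitrarily spaced points when $2\le d_1<d_2$.

\subsection*{Points on parallel lines}
Elekes's extremal example for the Szemer\'edi--Trotter theorem, and his proof of the sum-product estimate \cite{El}, have a common shape. The points lie on $k$ vertical lines, and every curve passes through one of the points on each vertical line. We study this situation in every dimension. The question is how large $n$ can be.

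\subsection*{Notation}
Put $d_1=e+1$ and $d_2=b$. List the degrees of the monomials in $e$ variables, with multiplicity, as $w_1\le w_2\le\cdots$. For $e=2$ the list begins $0,1,1,2,2,2,3$. Let $\sigma_j=(w_1+\dots+w_j)/e$, and for $k\le m$ let
$$M(m,k)=\prod_{i=1}^b\max\Big\{1,\frac{m}{k^{1+w_i/e}}\Big\}=\max_{1\le j\le b}\frac{m^j}{k^{j+\sigma_j}}.$$
We also put $N_l=\binom{e+l}{e}$ and $\Sigma_s=N_0+\dots+N_{s-1}=\sum_{i\ge1}(s-w_i)^+$.

\subsection*{Our results}
We begin with a construction.

\begin{thm}\label{lower}
Let $b>e\ge1$ and $\eps>0$. There are $t=t(e,b)$ and $u=u(e,b,\eps)$ with the following property. For all $k\le m$ there is a $K_{u,u}$-free semi-algebraic graph of complexity $t$, with $P\subset\R^{e+1}$ on $k$ parallel lines and $Q\subset\R^b$, in which every $y\in Q$ has a neighbor on every line and $n=\Omega(m^{-\eps}M(m,k))$.
\end{thm}

Our main result says that no configuration does better.

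\begin{thm}[Main Theorem]\label{main}
For all positive integers $e,b,t,u$ and all $\eps>0$ there is $\gamma>0$ such that the following holds. Let $G$ be a $K_{u,u}$-free semi-algebraic graph of complexity $t$, with $P\subset\R^{e+1}$ on $k\le m$ parallel lines and $Q\subset\R^b$. If every $y\in Q$ has neighbors on at least $\max\{u,km^{-\gamma}\}$ of the lines, then
$$n=O_{e,b,t,u,\eps}\big(m^\eps M(m,k)\big).$$
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] Theorem \ref{fox} gives the same bound with $w_i$ replaced by $\min\{w_i,1\}$. So we gain a power whenever $d_1<d_2$ and $m^c\le k\le m^{e/(e+1)-c}$ for some $c>0$. For six-parameter families in $\R^3$, the bound $m^6/k^{17/2}+m/k$ becomes $m^6/k^{10}+m^3/k^4+m/k$.
\item[(ii)] If $m\le k^{1+s/e}$, only monomials of degree less than $s$ contribute. Parameters beyond the first $N_{s-1}$ then make no difference.
\item[(iii)] On each line the neighbors of $y$ form $O(1)$ runs of consecutive points, and $u$ consecutive points have fewer than $u$ common neighbors. Hence every $K_{u,u}$-free semi-algebraic graph on $k$ lines has $O(kn+m)$ edges. Theorem \ref{main} improves this to $O(m^\eps kM(m,k)+knm^{-\gamma}+n)$, and Theorem \ref{lower} shows that the power saving begins at the right place.
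\item[(iv)] We do not settle the problem for point sets that are not covered by few lines. See Section \ref{disc}.
\end{itemize}
\end{remark}

\subsection*{Applications}
Theorem \ref{main} bounds the number of multivariate polynomials whose values at $k$ given points lie in given lists. This yields a lower bound for sums of dilates $\sum_\alpha x^\alpha A$.

\subsection*{Organization}
Section \ref{prelim} collects the tools. Theorem \ref{lower} is proved in Section \ref{seclower} and Theorem \ref{main} in Section \ref{secmain}. Sections \ref{app} and \ref{disc} contain the applications and open problems. Two self-contained lemmas are proved in the appendix.

\section{Preliminary}\label{prelim}

\subsection{Partitions}
A set $S$ \emph{splits} a set $c$ if it contains some but not all of $c$. The \emph{total degree} of a semi-algebraic set is the sum of the degrees of its defining polynomials. We use the one-part case of \cite[Theorem 1.3]{TY}.

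\begin{thm}[Tidor and Yu]\label{part}
Let $D,r\ge1$. Every finite $X\subset\R^e$ has a partition into $O_e((Dr)^e)$ parts such that, for each semi-algebraic set of total degree at most $D$, the parts that it splits contain at most $|X|/r$ points in all.
\end{thm}

\subsection{Entropy models}\label{models}
We use Hrushovski's coarse dimension \cite{Hr}, written as an entropy. Take a non-principal ultrapower of the set-theoretic universe $V_{\omega+\omega}$, equipped with a well-ordering so that all choices can be made definably. Name countably many elements by constants, among them an infinite real $\Omega$. Define
$$H(a\mid c)=\inf\{\st(\log_\Omega|S|):\ a\in S,\ S\text{ internally finite and definable from }c\},$$
where $\st$ is the standard part. The elements with $H(a)<\infty$ form an elementary substructure, the \emph{basic model}. Juxtaposition denotes tuples, and we say that $Z$ \emph{contains} $c$ if $c$ is definable from $Z$. Write $a\equiv a'$ if $a$ and $a'$ have the same type.

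Every nonempty definable set $S$ of size at most $\Omega^{O(1)}$ has an element with $H(a)=\st(\log_\Omega|S|)$. This and the following properties are standard \cite[Section 2.1]{BB}.
\begin{itemize}
\item[(H1)] $H(a\mid c)=H(ac)-H(c)$, and $I(a;a'\mid c):=H(a\mid c)-H(a\mid a'c)\ge0$. If $a$ lies in a set of standard finite size definable from $c$, then $H(a\mid c)=0$.
\item[(H2)] The relation $\equiv$ preserves formulas and $H$, and is preserved by definable maps. If $a\equiv a'$, then for all $w,c$ there is $w'$ with $aw\equiv a'w'$ and $I(w';c\mid a')=0$.
\end{itemize}

An \emph{entropy model} is any model of the same theory with an equivalence relation $\equiv$ and a function $H$, valued in an ordered field containing $\R$, that satisfy (H1) and (H2). This class is closed under ultraproducts and under multiplying $H$ by a positive constant. In an ultraproduct, a countable list of formulas and entropy inequalities has a solution if each finite sublist does. We call this \emph{saturation}.

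The symbols $\approx,\lessapprox,\gtrapprox$ allow infinitesimal errors. We say that $c$ \emph{determines} $a$ if $H(a\mid c)\approx0$. \emph{Independence} over $c$ means that $I(\,\cdot\,;\,\cdot\mid c)$ is exactly $0$. A \emph{copy of $a$ over $c$} is an $a'$ with $a'c\equiv ac$ that is independent over $c$ from the finitely many objects already in use. Copies exist by (H2). We use two facts repeatedly.
\begin{itemize}
\item If $a'$ is a copy of $a$ over $c$, anything definable both from $ac$ and from $a'c$ is determined by $c$.
\item If a tuple has an entry $a'$ with $a'c\equiv ac$, there is an equivalent tuple over $c$ with $a$ in place of $a'$. We call this \emph{symmetry}.
\end{itemize}

\subsection{Valuations}
Let $R$ be the real field of an entropy model. Its natural valuation $v$ is given by: $v(a)\ge v(a')$ if and only if $|a|\le C|a'|$ for some standard $C$. The value group is an ordered $\mathbb Q$-vector space. If a sum of nonzero terms vanishes, two terms attain the least valuation.

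The next lemma is a weak, one-tuple analogue of the factorization of determinants used by Cao, Qi and Wang \cite{CQW}.

\begin{lem}\label{factor}
Let $x,y$ be tuples from $R$, independent over $E$. Let $g\in R\setminus\{0\}$ be algebraic over the field generated by $x$, $y$ and reals definable from $E$. We can enlarge $E$ to $E'$ by finitely many copies of $x$, independent from $xy$ over $E$, so that $v(g)=v(g_1)+v(g_2)$ with $g_1$ definable from $E'x$ and $g_2$ definable from $E'y$.
\end{lem}
\begin{proof}
An equation for $g$ shows that $v(g)$ is a rational combination of the valuations of two polynomials in $x,y$. So we may assume $g=\langle\phi(x),\psi(y)\rangle$ with $\phi(x),\psi(y)\in R^D$. Take copies $x_0,\dots,x_D$ of $x$ over $Ey$ and a nontrivial relation $\sum\lambda_i\phi(x_i)=0$ definable from them. Two nonzero terms of $\sum\lambda_i\langle\phi(x_i),\psi(y)\rangle$ have equal valuation, say those with indices $i$ and $j$. By symmetry assume $x_i=x$. Add the other copies to $E$, and put $g_1=\lambda_j/\lambda_i$ and $g_2=\langle\phi(x_j),\psi(y)\rangle$.
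\end{proof}

\subsection{Differentiation and interpolation}\label{two}
A function of two real variables that is monotone in each variable is differentiable almost everywhere \cite{CC}. We need two further lemmas. The first is a classical fact about interval functions.

\begin{lem}\label{vitali}
Let $\theta(h,h')\in[0,h'-h]$ be defined for rationals $0\le h\le h'$, with $\theta(h,h'')\ge\theta(h,h')+\theta(h',h'')$. For almost every real $h_0>0$ there is $\theta_0\in[0,1]$ such that
$$\theta(h,h')=\theta_0(h'-h)+o(|h-h_0|+|h'-h_0|).$$
\end{lem}

The valuation of a vector or matrix is the least valuation of an entry.

\begin{lem}\label{interp}
Let $\K$ be algebraically closed of characteristic $0$, with a real valuation $\val$. Let $W\subset\K^b$ be a variety of dimension at most $e$ defined over a subfield $F$. Let $A$ be a matrix with $b$ columns, some of which form an identity matrix. Fix $l\ge1$ and put $N=N_{l-1}$. There is $C$ such that the following holds for all $\kappa\ge C$.

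For $1\le i\le C$, let $A_i$ satisfy exactly the same polynomial equations over $F$ as $A$, with $\val(A_i-A)\ge\kappa$. Let $\xi_i\in W$ lie in the row space of $A_i$, with $\val\xi_i\ge0$. Then there are distinct $i_0,\dots,i_N$ and row vectors $\mu_j$ with $\val\mu_j\ge-C$ such that
$$\val\Big(\xi_{i_0}-\sum_{j=1}^N\mu_jA_{i_j}\Big)\ge l\kappa-C.$$
\end{lem}

The points $\xi_i$ need not be close to one another. Only the subspaces containing them are.

\section{Proof of Theorem \ref{lower}}\label{seclower}

We use random points and thin slabs, as in Chazelle \cite{Ch} and Afshani and Cheng \cite{AC1,AC2}. The volume estimate comes from Gressman's construction of submanifolds satisfying Oberlin's condition with the best exponent.

\begin{thm}[Gressman \cite{Gr}]\label{gress}
For $j\ge e+1$ there are polynomials $\phi_2,\dots,\phi_j$ in $e$ variables and a cube $U\subset\R^e$ such that, for every convex $K\subset\R^{j-1}$, the set of $x\in U$ with $(\phi_2,\dots,\phi_j)(x)\in K$ has volume $O(|K|^{1/\sigma_j})$.
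\end{thm}

For $j=e+1$ the coordinate functions have this property trivially.

Let $\ell=\lfloor m/k\rfloor$. Since $w_2=\dots=w_{e+1}$, the maximum defining $M$ is attained at $j=1$ or at some $j\ge e+1$. In the first case $\ell$ horizontal hyperplanes suffice. In the second, put $\phi=(1,\phi_2,\dots,\phi_j)$ and let $X$ consist of $k$ random points of $U$.

Call a $u$-tuple from $X$ \emph{bad} if all $j\times j$ determinants of its vectors $\phi(x)$ have absolute value at most $V=ck^{-(1+\eps)\sigma_j}$. In a bad tuple, take the $j$ vectors with the largest determinant, which is almost surely nonzero. The others are combinations of these with coefficients in $[-1,1]$. This confines their last $j-1$ coordinates to a convex set of volume $O(V)$. So the expected number of bad tuples is at most $k^uu^jO(V^{1/\sigma_j})^{u-j}$. This is less than $1$ if $u\eps\ge j(1+\eps)$ and $c$ is small. Fix $X$ with no bad tuple.

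Let $P=X\times\{0,\dots,\ell-1\}$, padded with isolated points on the same lines. Let $y$ range over a fixed cube in $\R^j\subset\R^b$ on which $|\langle\phi(x),y\rangle|<1$ for all $x\in U$. Join $y$ to $(x,i)$ when
$$i\le\tfrac{\ell}{2}\big(1+\langle\phi(x),y\rangle\big)<i+1.$$
Each $y$ has exactly one neighbor on each line. A random $y$ is adjacent to $u$ given points with probability at most $\pi=O(\ell^{-j}/V)$. Choose $\lfloor m^{-\eps}/(2\pi)\rfloor$ random vertices $y$, or one vertex if this number is $0$. For $u'\ge u/\eps$, the probability that some $u$ points have $u'$ common neighbors is at most $m^u(m^{-\eps}/2)^{u'}<1$. Renaming $u$ and $\eps$ finishes the proof. \qed

\section{Proof of the main theorem}\label{secmain}

\subsection*{Overview of the proof.}
Let $f(x,y)$ be the height at which the boundary of the set $y$ crosses the line over $x\in\R^e$. Suppose first that the lines and points are evenly spaced. By Taylor's theorem, $f(\cdot,y)$ is specified to accuracy $\rho^s$ on a cube of side $\rho$ by $\Sigma_s$ digits in base $1/\rho$. If there are many more sets than descriptions, then many sets contain the same points over one cube. This is the count behind the determinant method \cite{BP}.

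In general, distances say nothing about numbers of points. We replace cubes by the cells of Theorem \ref{part}, and we measure vertical accuracy by counting. Let $\Phi$ be the least information about $y$ that predicts $f$ on a cell to a given accuracy. We bound $\Phi$ by differentiating it. Magnifying at a typical scale gives a self-similar configuration, in the spirit of \cite{HS}, and there distances reappear (Section \ref{lengths}). The cells still need not be small. However, an argument in the style of Kaufman's projection theorem \cite{Ka} shows that the linear information carried by one value of $f$ is almost constant on a cell. This is enough for Lemma \ref{interp}.

\subsection{Reduction to an entropy inequality}\label{reduction}
Suppose the theorem fails for some $\eps$. Take counterexamples with $\gamma\to0$ and $n/(m^\eps M)\to\infty$. There are $O(m^b)$ sign patterns of the polynomials $F_i(p,\cdot)$, and each is shared by fewer than $u$ vertices of $Q$. So $n=O(m^b)$. This forces $m\to\infty$ and $k\ge m^c$ for some $c>0$.

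Make the lines vertical, and let $X\subset\R^e$ be the set of their feet. Pass to the basic model with $\Omega=m$ and with constants for $X$, $P$, $Q$ and the $F_i$. Choose a pair $(x,y)\in X\times Q$ of maximal entropy among those for which $y$ has a neighbor over $x$. Then
$$H(x)=\st(\log_mk)>0,\qquad H(y)=\st(\log_mn),\qquad I(x;y)=0.$$
The line over $x$ carries at most $m^{1+o(1)}/k$ points, since few lines carry more.

Let $p$ be the lowest neighbor of $y$ on this line. Let $z$ be the highest root, not above $p$, of a nonzero polynomial $F_i(x,\cdot,y)$. Then $p$ is at height $z$ or is the first point of $P$ above $z$. (If there is no such root, $p$ is the lowest point of $P$ on the line, and the last paragraph of this subsection applies with $Z$ empty.) Say $z$ is the $j$th real root of $F(x,\cdot,y)$, where $F=F_i$. Let $f(x',y')$ be the $j$th real root of $F(x',\cdot,y')$, or $0$ if that is undefined. This is a semi-algebraic function of standard complexity.

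\emph{Intervals.} Each line is divided into its points of $P$ and the open intervals between them. Group consecutive pieces into a balanced binary tree. Let $r_h(x',y')$ be the node at depth $\lfloor h\log_2\Omega\rfloor$ that contains $f(x',y')$. Write $r_h(x')=r_h(x',y)$ and $r_h=r_h(x)$. Then $H(r_{h'}\mid x\,r_h)\le h'-h$ for $h\le h'$, and $H(p\mid x\,r_h)=0$ for $h>1-H(x)$.

\emph{Cells.} Apply Theorem \ref{part} repeatedly to $X$, with $r=\log\Omega$ and $D=\log\log\Omega$. Let $c_\kappa\subset X$ be the part containing $x$ after $\lfloor\kappa\log_r\Omega\rfloor$ steps. Then $H(c_\kappa)\le e\kappa$. Also $H(x\mid c_\kappa)=\st(\log_\Omega|c_\kappa|)$, because at most $|X|/L$ parts have size at least $L$. Hence, for $\kappa\le\kappa'$ and any semi-algebraic set $S$ of standard complexity,
\begin{equation}\label{split}
S\text{ splits }c_{\kappa'}\quad\Longrightarrow\quad I(S;x\mid c_\kappa)\ge\kappa'-\kappa.
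\end{equation}
In both trees a node differs from its parent by entropy $0$, so we ignore rounding.

Call $Z$ \emph{$\kappa$-admissible} if it contains $c_\kappa$ and $I(x;Zy\mid c_\kappa)=0$. Define
$$\Phi(\kappa,h)=\inf\{I(Z;y)+b\,H(r_h\mid Zx):\ Z\text{ is $\kappa$-admissible}\}.$$
By the next lemma, we get the same infimum if we require $H(r_h\mid Zx)=0$.

\begin{lem}\label{complete}
Let $Z$ be $\kappa$-admissible and let $\delta>0$. There is $Z'$ containing $Z$ and definable from $Zy$, with $H(r_h\mid Z'x)=0$ and $H(Z'\mid Z)\le b\,H(r_h\mid Zx)+O(\delta)$.
\end{lem}
\begin{proof}
Put $\eta=H(r_h\mid Zx)$. Take $T\subset Q$ containing $y$, definable from $Z$, with $\log_\Omega|T|\le H(y\mid Z)+\delta$. Take a set of at most $\Omega^{\eta+\delta}$ intervals $J$ that includes $r_h$ and is definable from $Zx$. Partition $T$ by Theorem \ref{part} in $\R^b$, with $\log_\Omega r$ a rational in $[\eta+3\delta,\eta+4\delta]$. The parts split by some set $\{y':f(x,y')\in J\}$ contain at most $\Omega^{-2\delta}|T|$ points. As $H(y\mid Zx)=H(y\mid Z)$, the part of $y$ is not among them. Add this part to $Z$.
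\end{proof}

Here is the version of Taylor's theorem that we need.

\begin{thm}\label{taylor}
For all $\kappa,h\ge0$ we have $\Phi(\kappa,h)\le\sum_{i=1}^b(h-w_i\kappa)^+$.
\end{thm}

This implies Theorem \ref{main}. Indeed, as $n\ge m^\eps M$, we can choose $\kappa<H(x)/e$ and $h>1-H(x)$ with $\Phi(\kappa,h)<H(y)$. We obtain $Z$ with
$$H(y\mid Z)>0,\qquad H(x\mid Zy)>0,\qquad I(xp;y\mid Z)=0.$$
Take $u$ copies $x_ip_i$ of $xp$ over $Zy$. The points $p_i$ are distinct, and the chain rule gives $H(y\mid Zp_1\cdots p_u)=H(y\mid Z)>0$. So they have infinitely many common neighbors, a contradiction.

\subsection{Flat configurations}
We first show that nearly optimal choices of $Z$ can be nested as $h$ varies.

\begin{lem}\label{nested}
Fix $\kappa$, $\delta>0$ and finitely many rational values of $h$. There is a finite sequence $\mathbf a$ from $X$ such that, for each of these values, $B_h=(c_\kappa,\mathbf a,(r_h(a))_{a\in\mathbf a})$ is $\kappa$-admissible and
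$$I(B_h;y)\le\Phi(\kappa,h)+\delta,\qquad H(r_h\mid B_hx)\le\delta.$$
\end{lem}
\begin{proof}
Choose admissible $Z_h$ with $H(r_h\mid Z_hx)=0$ and $I(Z_h;y)\le\Phi(\kappa,h)+\delta$. After replacing them by copies over $xy$, the tuple $Z=(Z_h)_h$ is admissible. Let $a_{i+1}$ be a copy of $x$ over $Zy\,a_1\cdots a_i$, and let $\mathbf a=(a_1,\dots,a_L)$. Then $\mathbf a$ is independent from $Zxy$ over $c_\kappa$, so $B_h$ is admissible. Each $r_h(a_i)$ is determined by $Z_ha_i$, so
$$H(r_h(a_1)\cdots r_h(a_L)\mid c_\kappa\mathbf a)=I(B_h;y)\le I(Z_h;y).$$
By the chain rule and the choice of $a_{i+1}$, the left side is
$$\sum_{i<L}H\big(r_h\mid x\,a_1\cdots a_i\,r_h(a_1)\cdots r_h(a_i)\big)\ge L\,H(r_h\mid B_hx).$$
Take $L$ large.
\end{proof}

A \emph{flat configuration} lives in an ultraproduct of entropy models. It consists of elements $x,y,E$ and an internally finite sequence $\mathbf a$ from $X$, where $z=f(x,y)$ is a root of the nonzero polynomial $F(x,\cdot,y)$. The symbols $c_\kappa$ and $r_h$ now denote nodes whose depths are given by increasing affine functions of $\kappa$ and $h$. The element $E$ contains these two functions, $c_0$, $\mathbf a$ and $(r_0(a))_{a\in\mathbf a}$. Put $B_h=(E,(r_h(a))_{a\in\mathbf a})$. For some real constants $d,q\ge0$ and $\theta\in[0,1]$, and all rational $\kappa\ge0$ and $0\le h\le h'$, we require the following.
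\begin{itemize}
\item[(F1)] $E$ is $0$-admissible.
\item[(F2)] $H(r_{h'}\mid B_hx)\approx\theta(h'-h)$.
\item[(F3)] Some $B_h^+$ containing $B_h$ has $H(B_h^+\mid Ey)=0$, $H(B_h^+\mid B_h)\approx0$ and $H(r_h\mid B_h^+x)=0$.
\item[(F4)] If a semi-algebraic set $S$ of standard complexity splits $c_\kappa$, then $I(S;x\mid c_0)\gtrapprox\kappa$.
\item[(F5)] If $Z$ is $\kappa$-admissible and contains $B_h$, then
$$I(Z;y\mid B_h)+b\,H(r_{h'}\mid Zx)\gtrapprox d(h'-h)-q\kappa.$$
\end{itemize}

\begin{prop}\label{local}
In a flat configuration, $sd-q\le\Sigma_s$ for every integer $s\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{taylor}, assuming Proposition \ref{local}]
The function $\Phi$ is nonincreasing in $\kappa$, since adding a finer cell to an admissible $Z$ does not change $I(Z;y)$. It is nondecreasing and $b$-Lipschitz in $h$, and $\Phi(\kappa,0)=0$. So it is differentiable almost everywhere.

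Fix $\kappa_0>0$. Apply Lemma \ref{nested} with $\delta\to0$ and with sets of values that exhaust the nonnegative rationals. Along a subsequence, $H(r_{h'}\mid B_hx)$ tends to a limit $\theta(h,h')$ for all rational $h\le h'$. By the chain rule and the nesting of the $B_h$, Lemma \ref{vitali} applies. Let $h_0$ be a point where its conclusion holds and where $\Phi$ is differentiable. Put $d=\partial_h\Phi(\kappa_0,h_0)$ and $q=-\partial_\kappa\Phi(\kappa_0,h_0)$.

For rational $\eta\to0$, choose a rational $h_\eta$ within $\eta^2$ of $h_0$. Rename $\kappa_0+\eta\kappa$ as $\kappa$ and $h_\eta+\eta h$ as $h$, divide $H$ by $\eta$, and take $E=B_{h_\eta}$. Go far enough along the subsequence that its errors are $o(\eta)$ for each fixed pair of new values $h,h'$. The ultraproduct is flat. Indeed, (F1) is admissibility, (F2) comes from Lemma \ref{vitali}, (F3) from Lemma \ref{complete}, and (F4) from \eqref{split}. For (F5), write $I(Z;y\mid B_h)=I(Z;y)-I(B_h;y)$ and use the definition of $\Phi$, Lemma \ref{nested} and differentiability.

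By Fubini's theorem, $\partial_\kappa\Phi+s\,\partial_h\Phi\le\Sigma_s$ almost everywhere. On a line of direction $(1,s)$ the function $\Phi-bh$ is nonincreasing, so its increment is at most the integral of its derivative. Therefore
$$\Phi(\kappa+\eta,h+s\eta)\le\Phi(\kappa,h)+\Sigma_s\eta$$
on almost every such line, and on all of them by continuity in $h$. This also holds for $s=0$. Combining two consecutive slopes gives $\Phi(\kappa,h)\le\sum_{i\ge1}(h-w_i\kappa)^+$. That is the theorem for $h\le w_b\kappa$. For larger $h$ use the Lipschitz bound.
\end{proof}

It remains to prove Proposition \ref{local}. We assume $d>1$, since otherwise $sd-q\le s\le\Sigma_s$. Then $\theta>0$, by (F5) with $Z=E$. From now on all indices $h$ and $\kappa$ are rational.

An \emph{anchor of depth $\kappa$} is an $x'$ with $x'Eyc_\kappa\equiv xEyc_\kappa$ that is independent from $xy$ over $Ec_\kappa$. Conditions (F1)--(F5) hold for anchors as they do for $x$. The following operations preserve flatness and the constants $d,q,\theta$:
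\begin{itemize}
\item \emph{shifting}, that is, replacing $E$ by $B_{h_0}$ and renaming $h_0+h$ as $h$;
\item \emph{rescaling} $H$, $h$ and $\kappa$ by a common factor;
\item appending an anchor of depth $0$ to $\mathbf a$;
\item taking ultraproducts.
\end{itemize}

The \emph{level} of $y'$ at $x'$ is the supremum of those $h$ with $r_h(x',y')=r_h(x')$. A \emph{reference of level $h$} is a copy of $y$ over $B_h^+x\,r_h$. By (F3) it is independent from $xy$ over $B_h^+$, and hence from $x$ over $Ey$. Its level at $x$ is exactly $h$, because $\theta>0$. A copy of $x$ over $Eyc_\kappa$ and finitely many references is an anchor.

\subsection{Intervals behave like balls}
For $h>0$ the interval $r_h$ is bounded, since otherwise it would be determined by $x$. It has positive length $|r_h|$, since otherwise it would determine all later intervals. Put $\tau(h)=v(|r_h|)$. Then $\tau$ is strictly increasing, because $r_h$ has only finitely many disjoint subintervals of length at least $|r_h|/C$.

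\begin{lem}\label{balls}
For $0<h<h'$, the distance from $z$ to each endpoint of $r_h$ is at least $|r_{h'}|$.
\end{lem}
\begin{proof}
Suppose that an endpoint $z_0$ has $|z-z_0|<|r_{h'}|$. The closure of $r_{h'}$ misses $z_0$, since $x\,r_h$ does not determine $r_{h'}$. Let $J$ be the interval of values $v(\zeta-z_0)$ for $\zeta$ in this closure. We claim that
\begin{equation}\label{obs}
v(w)\in J\quad\Longrightarrow\quad x\,r_h\,w\text{ determines }r_{h'}.
\end{equation}
Indeed, $r_{h'}$ is longer than its distance from $z_0$. So for some standard $C$ it has length at least $|w|/C$ and comes within $C|w|$ of $z_0$. Only finitely many nodes of its depth do so.

Let $y'$ be a reference of level $h$, and put $z'=f(x,y')$. By \eqref{obs} and independence, $v(z'-z_0)\ne v(z-z_0)$. By symmetry assume that the former is larger. Then $v(z-z')\in J$. Apply Lemma \ref{factor} over $B_h$ to $x$ and $yy'$. We get $E'$ and $v(z-z')=v(g_1)+v(g_2)$, with $g_1$ definable from $E'x$ and $g_2$ from $E'yy'$.

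Let $x'$ be a copy of $x$ over $E'yy'$, with corresponding $J'$ and $g_1'$. The intervals $J-v(g_1)$ and $J'-v(g_1')$ both contain $v(g_2)$, so one contains an endpoint of the other. By symmetry, the first contains an endpoint of the second. Put $Z=(E',x',r_{h'}(x'))$. By \eqref{obs}, $Zx$ determines $r_{h'}$. But $Z$ is $0$-admissible and $I(Z;y\mid B_h)\lessapprox h'-h$. This contradicts (F5), as $d>1$.
\end{proof}

Consequently, if $0<h<h'$ and $v(\zeta-z)\ge\tau(h')$, then $\zeta\in r_h$. Also, if the level of $y'$ at $x$ is strictly between $h>0$ and $h'$, then
\begin{equation}\label{level}
\tau(h)\le v\big(f(x,y')-z\big)\le\tau(h').
\end{equation}

\begin{lem}\label{additive}
Let $I(\omega;y\mid Ex)\approx0$ and $h\le h'\le h''$. Anything determined both by $B_{h'}x\,\omega$ and by $B_hx\,\omega\,r_{h''}$ is determined by $B_hx\,\omega\,r_{h'}$.
\end{lem}
\begin{proof}
By (F2), $H(r_{h''}\mid B_hx\,r_{h'})\approx\theta(h''-h')\approx H(r_{h''}\mid B_{h'}x\,r_{h'})$. So $I(B_{h'};r_{h''}\mid B_hx\,r_{h'})\approx0$. All these objects are definable from $Exy$, so we may add $\omega$ to the condition. The lemma follows.
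\end{proof}

\begin{lem}\label{kaufman}
If $x'$ is an anchor of depth $\kappa$ and $h<h'<h+\kappa$, then $B_hxx'r_{h+\kappa}$ determines $r_{h'}(x')$.
\end{lem}
\begin{proof}
Choose $h'<h_1<h_2<h+\kappa$. Let $y_1$ be a copy of $y$ over $B_{h_1}xx'r_{h_1}r_{h_1}(x')$, and let $y_2$ be a copy of $y$ over $B_hx\,r_{h_2}$. By (F2),
$$I(y_1;xx'y\mid B_{h_1})\approx0,\qquad I(y_2;xx'yy_1\mid B_h)\approx\theta(h_2-h).$$
In particular $y_1$ has level exactly $h_1$ at $x$. The set
$$S=\{a:\ |f(a,y_2)-f(a,y)|\le|f(a,y_1)-f(a,y)|\}$$
therefore contains $x$, by Lemma \ref{balls}, and it satisfies $I(S;x\mid c_0)\lessapprox h_2-h<\kappa$. By (F4) it contains $x'$. So $|f(x',y_2)-f(x',y)|\le|r_{h_1}(x')|$, which gives $r_{h'}(x',y_2)=r_{h'}(x',y)$. Since $y_2$ and $y$ are independent over $B_hxx'r_{h_2}$, this tuple determines $r_{h'}(x')$.
\end{proof}

\subsection{The lengths of the intervals}\label{lengths}
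For a positive infinitesimal $\rho$, write $\val w=\st(\log|w|/\log\rho)\in[-\infty,\infty]$.

\begin{lem}\label{geometric}
We may assume that $E$ contains a positive infinitesimal $\rho$ with $\val(|r_h|/|r_0|)=h$ for all $h\ge0$.
\end{lem}
\begin{proof}
\textbf{Step 1: differences of $f$ are inner products.} Expand $F(x,z+w,y)=\sum_{i\ge1}g_iw^i$. Two nonzero terms have equal valuation for only finitely many values of $v(w)$. So there are an interval $J$ of levels and an index $\nu$ such that the $\nu$th term dominates whenever $v(w)$ lies between two values of $\tau$ on $J$. Apply Lemma \ref{factor} to $g_\nu$, and append the new anchors to $\mathbf a$.

Now let $x'$ be $x$ or an anchor. Let $y'$ satisfy $x'y'E\equiv xyE$ and have level at $x'$ in the interior of $J$. Write $F(x',f(x',y),y')$ as the inner product of a vector of monomials in $(x',f(x',y))$ with a vector of polynomials in $y'$. Divide these vectors by the two factors of $g_\nu(x',y')$. Expanding about $f(x',y')$, we obtain vectors in $R^D$, with $D$ standard, such that
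\begin{equation}\label{inner}
v\langle\phi(x'),\psi(y')\rangle=\nu\,v\big(f(x',y')-f(x',y)\big).
\end{equation}

\textbf{Step 2: different anchors have the same increments.} Choose references $y_h$ successively for the rational $h$ inside $J$. Let $\Gamma_0$ be the group of valuations of nonzero elements definable from $E$ and finitely many references. Any $D+1$ of the vectors $\psi(y_h)$ are dependent, so the values $v\langle\phi(x),\psi(y_h)\rangle$ lie in at most $D$ cosets of $\Gamma_0$. After shrinking $J$, one coset is attained on a dense set $J_0\subset J$.

Let $J_1\subset J_0$ be finite. If $x'$ is a copy of $x$ over $Ey$ and enough references, then
\begin{equation}\label{same}
v\langle\phi(x'),\psi(y_h)\rangle-v\langle\phi(x),\psi(y_h)\rangle\quad\text{is the same for all }h\in J_1.
\end{equation}

\textbf{Step 3: copies of $y$ with prescribed levels.} Fix an integer $C\ge1$ with $C(d-1)>q$. Let $\kappa>0$ be small, and put $\kappa_j=(10C)^{j+1}\kappa$ for $0\le j\le D$. Choose $J_1$ meeting every open subinterval of $J$ of length $\kappa$. Take successive anchors $x_j$ of depth $\kappa_j$ satisfying \eqref{same}. Let $\phi_j$ be the multiple of $\phi(x_j)$ for which the difference in \eqref{same} is $0$.

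For a level $h$, let $y^h$ be a copy of $y$ over
$$B_h,\quad x,\quad r_{h+C\kappa_D},\quad\big(x_j,\ r_{h+\kappa_j/2}(x_j)\big)_{0\le j\le D}.$$
Its level at $x_j$ is at least $h+\kappa_j/2$. We claim that it is at most $h'=h+C\kappa_j$. Otherwise the displayed tuple determines $r_{h'}(x_j)$. By Lemma \ref{kaufman} we can drop the intervals at the anchors from the tuple, and by independence we can drop the other anchors. By Lemma \ref{additive}, $B_hxx_jr_{h'}$ then determines $r_{h'}(x_j)$. Apply (F5) to $x_j$ with $Z=(B_h,x,r_{h'})$. It gives $C\kappa_j\ge dC\kappa_j-q\kappa_j$, contrary to the choice of $C$.

Put $\kappa_j^-=\kappa_j/2-\kappa$ and $\kappa_j^+=C\kappa_j+\kappa$. Then $\kappa_0^-\ge0$, $\kappa_{j+1}^-\ge\kappa_j^++\kappa$, and $\kappa_D^+=L\kappa$ for a constant $L$. By \eqref{level}, \eqref{inner} and \eqref{same}, the values $u_j(h)=v\langle\phi_j,\psi(y^h)\rangle/\nu$ satisfy
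\begin{equation}\label{stair}
\tau(h+\kappa_j^-)\le u_j(h)\le\tau(h+\kappa_j^+).
\end{equation}
Here and below, $h$ stays $O(\kappa)$ away from the ends of $J$.

\textbf{Step 4: $\tau$ is bi-Lipschitz on an interval.} The matrix with entries $\langle\phi_j,\psi(y^{h-\kappa_i^+})\rangle$, for $0\le i,j\le D$, is singular. Divide all valuations by $\nu$. By \eqref{stair}, they are at most $\tau(h)$ on the diagonal, at least $\tau(h+\kappa)$ for $j>i$, and at least $\tau(h-L\kappa)$ everywhere. The diagonal term of the determinant cannot dominate, so
$$\tau(h+\kappa)-\tau(h)\le D\big(\tau(h)-\tau(h-L\kappa)\big).$$
This holds for every small $\kappa$. Iterating it with $\kappa/L$ gives a constant $C_1$ with
\begin{equation}\label{double}
\tau(h+2L\kappa)-\tau(h)\le C_1\big(\tau(h+\kappa)-\tau(h)\big).
\end{equation}

Next fix a linear relation among $\phi_0,\dots,\phi_D$. It gives a set $\Lambda$ of at most $D^2$ values such that, for each $h$, some difference $u_j(h)-u_i(h)$ with $i<j$ lies in $\Lambda$. Cut $J$ into consecutive windows of length $L\kappa$. Let $\Delta_a$ be the increment of $\tau$ over the $a$th window, and let $\lambda_a\in\Lambda$ be such a difference for $h$ at its left end. By \eqref{stair}, and by \eqref{double} at $h+\kappa_i^+$,
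$$\Delta_{a+1}\le C_1\lambda_a\le C_1\Delta_a.$$
In particular $\lambda_{a+1}\le C_1\lambda_a$. Divide the positive elements of $\Lambda$ into clusters, separated by ratios larger than $C_1$. The sequence $\lambda_a$ never moves to a higher cluster. So it stays in one cluster for a run comprising a fraction at least $1/D^2$ of the windows. On this run, apart from its first window, the $\Delta_a$ agree up to a constant factor.

Along some sequence $\kappa\to0$, these runs contain a fixed interval $J'$. On $J'$, the increment of $\tau$ over any subinterval is comparable to its length times the increment over $J'$.

\textbf{Step 5: magnifying.} Choose $h_1<h_2$ in $J_0$ and inside $J'$. Append to $\mathbf a$ an anchor $x'$ that satisfies \eqref{same} for these two levels, and put $\rho=|r_{h_2}(x')|/|r_{h_1}(x')|$. The conclusion of Step 4 holds for $x'$ too. So by \eqref{same}, $v(\rho)$ is comparable to the increment of $\tau$ over $J'$. Thus $h\mapsto\val(|r_h|/|r_{h_1}|)$ extends to an increasing bi-Lipschitz real function on $J'$.

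Let $h_0>h_2$ be a point where it has a derivative $\lambda>0$. Shift to a rational within $\eta^2$ of $h_0$, so that $E$ contains $\rho$. Rescale by $\eta$, and replace $\rho$ by a rational power $\rho^{(\lambda+o(1))\eta}$. The ultraproduct as $\eta\to0$ is as required.
\end{proof}

\subsection{Linearization}
The quotient $\K_0=\{\val>-\infty\}/\{\val=\infty\}$ is a real closed field. A bar denotes the image in $\K_0$. We extend $\val$ to the algebraic closure $\K=\K_0(\sqrt{-1})$ by taking the minimum over real and imaginary parts.

\begin{lem}\label{linear}
We may assume further that there are $\alpha,\beta\in R$ and $\xi\in R^b$ definable from $Ex\,r_0$, and $Y\in R^b$ definable from $Ey$, with the following properties.
\begin{itemize}
\item[(a)] $\val\big((z-\alpha)/\beta-\langle\xi,Y\rangle\big)=\infty$, and $\val(|r_0|/\beta)$ is finite.
\item[(b)] $\val Y\ge0$, and for each $h$ some $Y_h$ definable from $B_h$ has $\val(Y-Y_h)\ge h$.
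\item[(c)] A coordinate of $\xi$ of largest absolute value equals $1$. The point $\bar\xi$ lies on a variety $W\subset\K^b$ of dimension at most $e$, whose equations have coefficients represented by elements definable from $Ey$.
\end{itemize}
\end{lem}
\begin{proof}
Take anchors $x_0,\dots,x_b$ of depth $0$. As $y$ has $b$ coordinates, the numbers $z_i=f(x_i,y)$ satisfy a nonzero polynomial equation $\Pi(z_0,\dots,z_b)=0$ over the field generated by the $x_i$ and the coefficients of $F$. Write $z_i=\alpha_i+\beta_i\zeta_i$, where $\alpha_i$ and $\beta_i$ are the left endpoint and the length of $r_0(x_i)$.

Express $\Pi$ in the variables $\zeta_i$, and divide by its largest coefficient. Its image over $\K_0$ is nonzero and vanishes at $\bar\zeta$. So the image of some partial derivative $\Pi_1$, possibly of order $0$, vanishes at $\bar\zeta$ and has nonzero gradient there. By symmetry assume that $\val\partial_0\Pi_1(\zeta)$ is finite and $x_0=x$. Append $x_1,\dots,x_b$ to $\mathbf a$.

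For a large integer $L$, let $\zeta^L$ be the point given by the left endpoints of the intervals $r_L(x_i)$. For $1\le i\le b$ put
$$Y_i=(\zeta_i-\zeta_i^L)/\rho^L,\qquad\xi_i=-\partial_i\Pi_1(\zeta^L)/\partial_0\Pi_1(\zeta^L),\qquad\beta=\beta_0\rho^L.$$
Expanding $\Pi_1$ to first order at $\zeta^L$ gives $\val((z-\alpha)/\beta-\langle\xi,Y\rangle)\ge L-O(1)$, for some $\alpha$ definable from $B_Lx\,r_L$. Shift by $L$ and take the ultraproduct as $L\to\infty$. Then (a) and (b) hold.

In the limit $\val\xi>-\infty$, and $\bar\xi$ is unchanged if $\zeta^L$ is replaced by $\zeta$. Also $\bar\xi\ne0$, since otherwise $Ex\,r_0$ would determine every $r_h$. Divide $\xi$ by its largest coordinate and adjust $\beta$. The ratios $\partial_i\Pi_1(\zeta)/\partial_j\Pi_1(\zeta)$ with $i,j\ge1$ do not involve $\alpha_0$ or $\beta_0$. They are algebraic over $F_1(x)$, where $F_1$ is generated by $y$, by the $x_i$ and $\beta_i$ with $i\ge1$, and by the coefficients of $F$. Passing to residue fields does not increase transcendence degree. So $\bar\xi$ has transcendence degree at most $e$ over the residue field of $F_1$. This gives (c).
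\end{proof}

\subsection{Proof of Proposition \ref{local}}
We say that $c$ determines $w\in R$ \emph{to depth $h$} if it determines $\lfloor w/\rho^h\rfloor$. This holds whenever $c$ determines some $w'$ with $\val(w-w')>h$.

Call $\omega$ \emph{auxiliary} if it contains $r_0$ and $I(\omega;y\mid Ex)\approx0$. Let $a\in R^b$ be definable from $Ex\,\omega$, with $\val a\ge0$. Call $a$ \emph{$h$-visible} if $Ex\,\omega\,r_{h'}$ determines $\langle a,Y\rangle$ to depth $h$ for some $h'$. By Lemmas \ref{additive} and \ref{linear}(b), one can then take $h'=h+1$. Call $a$ \emph{visible} if it is $h$-visible for all $h$. By Lemma \ref{linear}(a), $\xi$ is visible.

Consider an auxiliary $\omega$ together with a matrix $A$ such that the rows of $A$ are visible, some columns of $A$ form an identity matrix, and $\bar\xi$ lies in the row space of $\bar A$. The single row $\xi$ is an example. Fix $\omega$ and $A$ with as many rows as possible.

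\begin{lem}\label{close}
Let $x'\omega'Eyc_\kappa\equiv x\omega Eyc_\kappa$, where $x'$ is an anchor of depth $\kappa$ and $\omega x'\omega'$ is auxiliary. Let $A'$ be the matrix corresponding to $A$. Then $\val(A'-A)\ge\kappa-O(1)$, with a constant independent of $\kappa$, $x'$ and $\omega'$.
\end{lem}
\begin{proof}
Let $\kappa$ be large. By Lemma \ref{kaufman}, $Exx'r_\kappa$ determines $r_{\kappa-1}(x')$. So each row $a$ of $A'-A$ is $(\kappa-3)$-visible with respect to $\omega x'\omega'$. It vanishes on the identity columns. If $\val a\le\kappa-4-L$, then dividing $a$ by its largest coordinate gives an $L$-visible vector.

Suppose that this happens for arbitrarily large $L$. Visibility to depth $h$ can always be tested with $r_{h+1}$. So saturation gives an auxiliary element containing $\omega$, and a visible vector that vanishes on the identity columns and has largest coordinate $1$. Append this vector to $A$ and clear its column in the other rows. This contradicts maximality.
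\end{proof}

Fix $s$ and let $\kappa$ be large. For $0\le l\le s$ we construct $Z_l$ containing $Ec_\kappa$ such that:
\begin{itemize}
\item $Z_l$ is independent from $x\omega$ over $Eyc_\kappa$, and hence $\kappa$-admissible;
\item $Z_lx$ determines $r_h$ for some $h\ge l\kappa-O(1)$;
\item $I(Z_l;y\mid E)\le\Sigma_l\kappa+O(1)$.
\end{itemize}
Begin with $Z_0=Ec_\kappa$.

Given $Z_{l-1}$, take a large constant number of copies $x_i\omega_i$ of $x\omega$ over $Z_{l-1}y$, with corresponding $A_i$ and $\xi_i$. The first property gives $I(x_i\omega_i;x\omega Z_{l-1}y\mid Ec_\kappa)\approx0$. So Lemma \ref{close} applies, and $\val(A_i-A)\ge\kappa-O(1)$. Being copies over $Ey$, the matrices $\bar A_i$ satisfy the same equations as $\bar A$ over the field generated by the coefficients of $W$. For the same reason $\bar\xi_i\in W$.

Apply Lemma \ref{interp} with $N=N_{l-1}$, and take real parts of the coefficients. By symmetry we may assume that the distinguished copy is $x\omega$ and that the others are numbered $1,\dots,N$. Thus
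$$\val\Big(\xi-\sum_{j=1}^N\mu_jA_j\Big)\ge l\kappa-O(1),\qquad\val\mu_j\ge-O(1),$$
and the $\mu_j$ can be chosen definable from $\rho$, $\xi$ and the $A_j$. Put
$$Z_l=\big(Z_{l-1},\ (x_j,\omega_j,r_{l\kappa}(x_j))_{1\le j\le N}\big).$$
The first property holds because the copies are independent over $Z_{l-1}y$.

The rows of $A_j$ are visible from $x_j$, so $Z_l$ determines each $A_jY$ to depth $l\kappa-1$. As $\val Y\ge0$, the tuple $Z_lx\omega$ determines $\langle\xi,Y\rangle$ to depth $l\kappa-O(1)$. By Lemmas \ref{linear}(a) and \ref{balls} it determines $r_h$ for some $h\ge l\kappa-O(1)$. We may drop $\omega$, since $I(\omega;y\mid Z_lx)\approx0$. This is the second property.

Finally, the copies $x_j\omega_j$ carry only infinitesimal information about $y$ over $Z_{l-1}$. By induction and (F2), $H(r_{l\kappa}(x_j)\mid Z_{l-1}x_j)\le\kappa+O(1)$. So $I(Z_l;y\mid Z_{l-1})\le N_{l-1}\kappa+O(1)$, which gives the third property.

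Applying (F5) to $Z_s$ yields $(sd-q)\kappa\le\Sigma_s\kappa+O(1)$. Let $\kappa\to\infty$. This proves Proposition \ref{local}, and with it Theorems \ref{taylor} and \ref{main}. \qed

\section{Applications}\label{app}

Fix $e,D\ge1$ and $u\ge2$. In this section $X\subset\R^e$ has $k\ge u$ points, and no nonzero polynomial of degree at most $D$ vanishes at $u$ of them.

\subsection{Polynomials with prescribed values}
\begin{cor}\label{lists}
For each $x\in X$ let $L_x$ be a set of $\ell$ reals. The number of polynomials $g$ of degree at most $D$ with $g(x)\in L_x$ for all $x\in X$ is
$$O_{e,D,u,\eps}\Big((k\ell)^\eps\prod_{|\alpha|\le D}\max\{1,\ell k^{-|\alpha|/e}\}\Big).$$
\end{cor}
\begin{proof}
Let $P=\{(x,z):x\in X,\ z\in L_x\}$. The graphs of two distinct polynomials share fewer than $u$ points of $P$. Apply Theorem \ref{main} with $b=N_D$.
\end{proof}

\subsection{Sums of dilates}
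\begin{cor}
If $A\subset\R$ is finite and $|A|\ge k^{D/(e(e+1))}$, then some $x\in X$ satisfies
$$\Big|\sum_{|\alpha|\le D}x^\alpha A\Big|=\Omega_{e,D,u,\eps}\big(|A|^{1-\eps}k^{D/(e+1)}\big).$$
\end{cor}
\begin{proof}
Let $\ell$ be the largest size of these sets, and put $\ell_0=|A|k^{D/(e+1)}\ge k^{D/e}$. The average of $|\alpha|$ is $De/(e+1)$, so the product in Corollary \ref{lists} equals $|A|^{N_D}$ at $\ell_0$. For $\ell\le\ell_0$ it is at most $(\ell/\ell_0)|A|^{N_D}$. There are $|A|^{N_D}$ polynomials with coefficients in $A$, so $\ell=\Omega(\ell_0(k\ell_0)^{-\eps})$. Finally, $k\ell_0\le|A|^{O(1)}$.
\end{proof}

For $e=1$ the exponent $D/2$ is best possible. Take $A$ to be an interval of integers and $X$ a set of fractions of height $O(\sqrt k)$.

\section{Discussion}\label{disc}

The main remaining question is whether the parallel lines can be dispensed with. For $b>e$, does every $K_{u,u}$-free semi-algebraic graph between $\R^{e+1}$ and $\R^b$ satisfy
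$$|\E|=O\Big(m^\eps\sum_{j=1}^bm^{\frac{j}{j+\sigma_j}}n^{1-\frac1{j+\sigma_j}}+n\Big)?$$
By Theorem \ref{lower} this would be sharp for large $u$. We use the lines to make $x$ and $y$ independent, so that one tree of cells serves all the sets. In general the neighbors of $y$ may concentrate near a subvariety that depends on $y$. The cells would then have to depend on $y$ as well, and Lemma \ref{nested} no longer applies. The corresponding question for the hypergraphs of \cite{Do} is not addressed here either.

Our proof gives no value for $\gamma$, and a quantitative version would be of interest. Finally, the constant $u$ in Theorem \ref{lower} grows as $\eps\to0$. We do not know whether a fixed $u$ suffices when $e\ge2$.

\appendix
\section{Proofs of the lemmas in Section \ref{two}}

\noindent\textit{Proof of Lemma \ref{vitali}.}
Regard $\theta$ as a function of rational intervals. Let $\Theta(J)$ be the infimum of $\sum\theta(J_i)$ over partitions of $J$. Refining a partition does not increase the sum, so $\Theta$ is additive. It is therefore the increment of a nondecreasing $1$-Lipschitz function, which is differentiable almost everywhere.

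The difference $\Delta=\theta-\Theta$ is nonnegative and superadditive. Given a bounded range and $\delta>0$, choose a partition of the range with $\sum\Delta(J_i)\le\delta$. Disjoint intervals that each lie inside some $J_i$ have total $\Delta$ at most $\delta$. By Vitali's covering theorem, the points lying in arbitrarily short intervals $J$ with $\Delta(J)>c|J|$ have outer measure at most $\delta/c$. Letting $\delta\to0$ shows that they form a null set for each $c>0$. Since $\Delta$ is monotone under inclusion, the lemma follows. \qed

\medskip
\noindent\textit{Proof of Lemma \ref{interp}.}
Consider the irreducible components $\Lambda$ of the intersection of $W$ with the row space of $A$. On each $\Lambda$ choose a list of $(N+1)b$ points, algebraic over $F(A)$, any $b$ of which have the same linear span as $\Lambda$. To do this, choose each point outside all proper subspaces of that span that are generated by earlier points. Irreducibility makes this possible. Repetitions are allowed.

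All the chosen coordinates lie in a finite extension $F(A,\vartheta)$. The element $\vartheta$ is a simple root of its minimal polynomial. By Hensel's lemma, for large $\kappa$ the isomorphism $F(A)\to F(A_i)$ extends to an embedding $w\mapsto w^{(i)}$ of this field with $\val(\vartheta^{(i)}-\vartheta)\ge\kappa-O(1)$. Then $\val(w^{(i)}-w)\ge\kappa-O(1)$ for each fixed $w$. Embeddings preserve first-order statements about algebraically closed fields. So $\xi_i$ lies in the span of the image of one of the lists. If $C$ is large, the same list serves $N+1$ indices, which we number $0,\dots,N$.

Let $w$ be a point of this list. As $w\in W$, at most $e$ of its coordinates form a transcendence basis of $F(w)$ over $F$. The other coordinates are simple roots of polynomials over the field that these generate. By the implicit function theorem there is a polynomial map $T$ of degree less than $l$, depending only on the basis coordinates, such that
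$$\val\big(w^{(i)}-T(w^{(i)})\big)\ge l\kappa-O(1)\qquad(0\le i\le N).$$
The values of $T$ lie in a space of dimension at most $N$. Take a linear relation among these $N+1$ values and divide by a coefficient of least valuation. For some index $i=i(w)$ we get
$$\val\Big(w^{(i)}-\sum_{j\ne i}\lambda_jw^{(j)}\Big)\ge l\kappa-O(1),\qquad\val\lambda_j\ge0.$$

One index $i_0$ occurs for at least $b$ points of the list. Choose a basis among these points. Its nonzero minors keep their valuations under the embedding when $\kappa$ is large. So by Cramer's rule, $\xi_{i_0}$ is a combination of the corresponding points $w^{(i_0)}$ with coefficients of valuation at least $-O(1)$. Finally, each $w^{(j)}$ is a combination of the rows of $A_j$, with its own entries in the identity columns as coefficients. Substituting gives the lemma. \qed

\end{document}
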